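\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rth}{\mathbb{R}^3}
\newcommand{\B}{\mathbb{B}}
\newcommand{\oB}{\overline{\mathbb{B}}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\Si}{\Sigma}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Length}{\operatorname{Length}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\diam}{\operatorname{diam}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Chord arc properties for constant mean curvature surfaces of
arbitrary topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
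We extend the weak chord arc bound of Colding--Minicozzi and
Meeks--Tinaglia from disks to all compact oriented surfaces embedded in
$\rth$ with constant mean curvature. The constant in the bound is
$\delta/(1+b)$, where $\delta$ is universal and $b$ is the first Betti
number of the surface. Examples of genus zero show that this order in $b$
is optimal for every value of the mean curvature. We give applications to
complete surfaces, including surfaces of infinite topology.
\end{abstract}

\section{Introduction.}

In this paper we determine how the weak chord arc property of an embedded
constant mean curvature surface depends on its topology. Following
\cite{mt8}, an {\em $H$-surface} is a connected oriented surface embedded
in $\rth$ with constant mean curvature $H\geq0$; the unit sphere has $H=1$.
Boundaries are piecewise smooth. An {\em $H$-disk} or {\em $H$-annulus} is
a compact $H$-surface of that topological type. We write $b(\Si)$ for the
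first Betti number of $\Si$, so $b(\Si)=2g+k-1$ if $\Si$ is compact of
genus $g$ with $k\geq1$ boundary curves.

The intrinsic distance of $\Si$ is $d_\Si$. Open intrinsic and Euclidean
balls are written $B_\Si(p,R)$ and $\B(p,R)$, a bar indicates the closed
ball, and $\B(R)=\B(\vec0,R)$.

\begin{definition}
For $p\in\Si$, take the component of $\Si\cap\B(p,R)$ that contains $p$.
Its closure in $\Si$ is denoted by $\Si(p,R)$.
\end{definition}

Meeks and Tinaglia \cite{mt8} found a universal $\delta_1>0$ such that
$\Si(x,\delta_1R)\subset B_\Si(x,R/2)$ whenever $\Si$ is an $H$-disk and
$\ov B_\Si(x,R)$ misses $\partial\Si$. The case $H=0$ is due to Colding and
Minicozzi \cite{cm35}. Our main theorem removes the hypothesis that $\Si$
is a disk.

\begin{theorem}[Weak chord arc property for $H$-surfaces]\label{main}
There is a universal $\delta\in(0,\frac12)$ with the following property.
If $\Si$ is a compact $H$-surface and
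$\ov B_\Si(x,R)\subset\Si-\partial\Si$, then
\[
\Si\Big(x,\frac{\delta R}{1+b(\Si)}\Big)\subset B_\Si\Big(x,\frac R2\Big).
\]
\end{theorem}

The dependence on $b(\Si)$ is best possible, up to the value of $\delta$.

\begin{theorem}[Sharpness]\label{sharp}
For every $H\geq0$ and every integer $k\geq1$ there are a compact
$H$-surface $\Si$ of genus zero with $b(\Si)=2k+2$ and a ball
$\ov B_\Si(x,R)\subset\Si-\partial\Si$ such that $\Si(x,R/k)$ meets
$\partial\Si$.
\end{theorem}

The estimate for disks was refined in \cite{mt13}. Beyond disks, the
uniform estimates that we know of need a geometric hypothesis. A lower
bound on the injectivity radius is used in \cite[Lemma~C.1]{cm25} and
\cite[Theorem~3.2]{mt8}; see also \cite{mr13}. For minimal surfaces, a
bound on the index is used in \cite{mp}. Complete $H$-surfaces of finite
topology are proper \cite{cm35,mt15}, but properness provides no constant
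that is uniform over such surfaces. Theorem~\ref{main} allows arbitrarily
small necks, and it appears to be new already for annuli. In the opposite
direction, Bernstein \cite{be} showed with a zig-zag of necks that no chord
arc bound holds uniformly for minimal planar domains. Theorem~\ref{sharp}
is a quantitative version of his example.

The main work is the case of annuli, from which the linear dependence on
$b(\Si)$ follows by an Euler characteristic count. When $H>0$ we obtain for
annuli a full chord arc inequality above the scale $1/H$.

\begin{theorem}[Chord arc property for $H$-annuli]\label{annuli}
There is a universal $C_1$ such that if $\Si$ is an $H$-annulus with $H>0$,
and $x,y\in\Si$ have intrinsic distance at least $C_1/H$ from
$\partial\Si$, then
\[
d_\Si(x,y)\leq C_1\big(|x-y|+1/H\big).
\]
\end{theorem}

This is a uniform, compact counterpart of the results on annular ends in
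\cite{kks,me17}. In contrast with the estimates for $H$-annuli in
\cite[Section~3]{mt15}, the constant does not depend on the flux.

Theorems~\ref{main} and~\ref{annuli} are proved in Section~\ref{sec2} and
Theorem~\ref{sharp} in Section~\ref{sec3}. Section~\ref{sec4} treats
complete surfaces.

\section{Proof of Theorem~\ref{main}.}\label{sec2}

We start by recording four known results on which the proof depends.

\begin{theorem}[Theorem~1.2 in \cite{mt8}]\label{disk}
There is $\delta_1\in(0,\frac12)$ such that
$D(x,\delta_1R)\subset B_D(x,R/2)$ for every $H$-disk $D$ and every
$\ov B_D(x,R)\subset D-\partial D$.
\end{theorem}

\begin{theorem}[Theorems~1.2 and~1.3 in \cite{mt15}]\label{est}
There are a constant $R_0$ and a function $\kappa$ on $(0,\infty)$ such
that at each point $p$ of a $1$-disk $D$ one has
$d_D(p,\partial D)\leq R_0$, and the second fundamental form satisfies
$|A_D|(p)\leq\kappa(s)$ if $d_D(p,\partial D)\geq s$.
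\end{theorem}

Theorem~\ref{est} is deduced in \cite{mt15} from Theorem~\ref{disk} and the
extrinsic estimates of \cite{mt7}.

\begin{theorem}[Height estimate, see \cite{kks,me17}]\label{height}
A compact $1$-surface with nonempty boundary in a plane lies within
distance $2$ of that plane. Hence a compact $1$-surface $E$ with nonempty
boundary lies within distance $2$ of the convex hull of $\partial E$.
\end{theorem}

The second assertion follows by applying the first to the pieces cut from
$E$ by transverse planes that miss the convex hull.

\begin{theorem}[Theorems~1 and~2 in \cite{fs}]\label{fcs}
There is no complete conformal metric on the open unit disk whose Gaussian
curvature $K$ satisfies $\int(|\nabla\phi|^2+K\phi^2)\geq0$ for all smooth
$\phi$ of compact support.
\end{theorem}

\subsection{The disk radius and two area estimates.}

In this subsection $\Si$ is a compact $H$-surface with nonempty boundary.
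We denote the position vector by $X$ and the unit normal by $\xi$, so that
$\Delta X=2H\xi$.

\begin{definition}
The {\em disk radius} $\rho(p)$ at $p\in\Si-\partial\Si$ is the supremum of
those $s$ for which $\ov B_\Si(p,s)$ lies in the interior of a compact disk
contained in $\Si$. We put $\rho=0$ on $\partial\Si$. If $\Si$ is an
annulus, a {\em core curve} is a piecewise smooth simple closed curve in
its interior that separates the two boundary curves.
\end{definition}

The function $\rho$ is $1$-Lipschitz and
$\rho\leq d_\Si(\cdot,\partial\Si)$. If $H=1$, Theorem~\ref{est} gives
\begin{equation}\label{rho}
\rho\leq R_0,\qquad |A_\Si|\leq\kappa(s)\ \text{ on }\{\rho>s\}.
\end{equation}

\begin{lemma}\label{core}
Let $\Si$ be an annulus.
\begin{enumerate}
\item On a core curve of length $\ell$ one has $\rho\leq\ell/2$.
\item If $\rho(p)<s<d_\Si(p,\partial\Si)$, then $B_\Si(p,s)$ contains a
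core curve of length less than $2s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item~1 holds because no disk in $\Si$ contains a core curve. For item~2,
take $\rho(p)<s'<s''<s$ and a smooth compact connected surface
$N\subset B_\Si(p,s'')$ with $\ov B_\Si(p,s')\subset\Int N$. If every curve
of $\partial N$ bounded a disk in $\Si$, one of these disks would contain
$N$, since $\Si$ is not closed. This contradicts $\rho(p)<s'$, so some
curve of $\partial N$ is homotopically nontrivial. Subdivide it finely and
join the division points to $p$ by shortest paths. One of the resulting
loops at $p$ is nontrivial, and its length is less than $2s$. After a small
perturbation it has finitely many self-crossings, and then its image
contains a core curve.
\end{proof}

The next two inequalities are standard forms of the monotonicity formula.

\begin{lemma}\label{area}
\begin{enumerate}
\item If $\ov B_\Si(p,s)\subset\Si-\partial\Si$, then
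$\Area(B_\Si(p,s))\geq\pi s^2e^{-2Hs}$.
\item If $q\in\rth$, $t>0$ and $Ht\leq\frac12$, then
\[
\Area(\Si\cap\B(q,t))\leq t\Length(\partial\Si)
+\tfrac12t^2H^2\Area(\Si-\B(q,t)).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For a Lipschitz vector field $Y$ and the outer conormal $\eta$,
\begin{equation}\label{first}
\int_\Si\big(\operatorname{div}_\Si Y+2H\langle Y,\xi\rangle\big)
=\int_{\partial\Si}\langle Y,\eta\rangle .
\end{equation}
Apply this on $B_\Si(p,s)$ with $Y=X-p$. By the coarea formula, the area
$a(s)$ of this ball satisfies $(2-2Hs)a(s)\leq sa'(s)$ for almost all $s$.
Integration gives item~1.

For item~2 let $q=\vec0$ and $Y=X/\max\{|X|,t\}^2$, so that $|Y|\leq1/t$.
In $\B(t)$ the integrand on the left of \eqref{first} is at least
$2/t^2-2H/t\geq1/t^2$. Outside $\B(t)$ it equals
\begin{equation}\label{log}
\Delta\log|X|=2y^2+2Hy\geq-\tfrac12H^2,
\qquad y=\langle X,\xi\rangle/|X|^2 .
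\end{equation}
Item~2 follows.
\end{proof}

For the rest of this section we fix $\tau=\frac1{200}$.

\begin{lemma}\label{thick}
If $\Si$ is a $1$-annulus and $d_\Si(p,\partial\Si)>1$, then
$\rho\geq2\tau$ at some point of $B_\Si(p,\frac12)$.
\end{lemma}

\begin{proof}
Suppose that $\rho<0.01$ on $B_\Si(p,\frac12)$. Pick $q$ with
$d_\Si(p,q)=0.2$. Lemma~\ref{core} gives core curves
$\alpha\subset B_\Si(p,0.01)$ and $\alpha'\subset B_\Si(q,0.01)$ of length
less than $0.02$. They bound an annulus $E$. They can be joined in
$B_\Si(p,0.21)$ by a path, and a subpath $c$ joins them in $E$.

For $y\in E\cap B_\Si(p,\frac12)$ the ball $B_\Si(y,0.01)$ contains a core
curve. It therefore does not lie in $E-c$, and so it meets
$\alpha\cup c\cup\alpha'$. Thus $d_\Si(p,y)<0.22$. As $E$ is connected,
$E\subset B_\Si(p,\frac14)$, and item~2 of Lemma~\ref{area} gives
$\Area(E)\leq0.01$. However, a point of $c$ equidistant from $\alpha$ and
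$\alpha'$ has distance at least $0.09$ from both. Item~1 of that lemma then
gives $\Area(E)\geq\pi(0.09)^2e^{-0.18}>0.02$, a contradiction.
\end{proof}

\subsection{Sheets that cannot come together.}

A sequence of $1$-annuli may degenerate, as unduloids do when they approach
a chain of spheres. The following notion keeps track of where this happens.

\begin{definition}\label{pinch}
Let $\Si_n$ be compact $1$-surfaces with boundary, let $p_n\in\Si_n$
satisfy $\rho(p_n)\geq2\tau$, and let $Z\subset\rth$ be finite, possibly
empty. We say that $(\Si_n,p_n)$ {\em pinches only at $Z$} if for all
$L,\sigma>0$ there is $c>0$ such that, for $n$ large, $\rho\geq c$ at the
end point of every path in $\Si_n$ that starts in $B_{\Si_n}(p_n,\tau)$,
has length at most $L$, and keeps Euclidean distance at least $\sigma$
from $Z$.
\end{definition}

This property persists if we pass to a subsequence or enlarge $Z$.

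\begin{lemma}\label{two}
Let $\Si_n$ be $1$-annuli in a fixed ball of $\rth$, with
$\rho(p_n)\geq2\tau$ and $d_{\Si_n}(p_n,\partial\Si_n)\to\infty$. Then a
subsequence of $(\Si_n,p_n)$ pinches only at a set of at most two points.
\end{lemma}

\begin{proof}
By Lemma~\ref{core}, a core curve of length at most $\tau$ misses
$B_{\Si_n}(p_n,\tau)$. Say that it has {\em type} $j\in\{1,2\}$ if it
separates $p_n$ from the $j$-th boundary curve. For an integer $k\geq1$,
let $d_{n,j}(k)\in[0,\infty]$ be the infimum of the intrinsic distances
from $p_n$ to the curves of type $j$ and length at most $\tau/k$. This is
nondecreasing in $k$. After passing to a subsequence, the limits
\[
d_j=\lim_{k\to\infty}\lim_{n\to\infty}d_{n,j}(k)\in[0,\infty]
\]
exist. If $d_j<\infty$, choose curves $\alpha^j_n$ of type $j$ with lengths
tending to zero and $d_{\Si_n}(p_n,\alpha_n^j)\to d_j$. Along a further
subsequence they converge to a point $z_j\in\rth$. Let
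$Z=\{z_j\mid d_j<\infty\}$.

Suppose that the condition in Definition~\ref{pinch} fails for some
$L,\sigma$. Along a subsequence we then have paths $c_n$ as in that
definition, with $\rho\to0$ at their end points. By Lemma~\ref{core} we can
extend $c_n$, by a length tending to zero, so that it ends on a core curve
$\beta_n$ whose length tends to zero. We may assume that all $\beta_n$ have
the same type $j$. Then
\[
d_j\leq\liminf d_{\Si_n}(p_n,\beta_n)\leq L+\tau ,
\]
so $\alpha^j_n$ and $z_j$ are defined. For $n$ large, $c_n\cup\beta_n$ has
Euclidean distance at least $\sigma/2$ from $\alpha_n^j$. Hence $\beta_n$
lies on the same side of $\alpha_n^j$ as $p_n$. Since it has type $j$, it
separates $p_n$ from $\alpha_n^j$, and so
\[
d_{\Si_n}(p_n,\alpha^j_n)\geq d_{\Si_n}(p_n,\beta_n)+\sigma/2 .
\]
In the limit $d_j\geq d_j+\sigma/2$, which is impossible.
\end{proof}

The next proof combines the prolongation argument of
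\cite{cm35,mr13,mt8} with a conformal change of metric. The latter is
adapted from the stability lemma of Meeks, P\'erez and Ros \cite{mpr10} for
minimal surfaces that are complete outside one point.

\begin{proposition}\label{double}
Let $\Si_n$ be compact $1$-surfaces with boundary in a fixed ball of
$\rth$. Let $p_n^1,p_n^2\in\Si_n$ satisfy $\rho(p_n^i)\geq2\tau$ and
$d_{\Si_n}(p_n^1,p_n^2)\geq\tau$. Suppose that both $(\Si_n,p_n^i)$ pinch
only at a set $Z$ of at most four points. Then the two sequences
$(p_n^i,\xi(p_n^i))$ cannot converge to the same point of
$\rth\times\mathbb S^2$.
\end{proposition}

\begin{proof}
Suppose that they do. By \eqref{rho}, for $n$ large $p_n^i$ has a
neighborhood $G_n^i\subset B_{\Si_n}(p_n^i,\tau/2)$ that is a graph over a
fixed small disk in the common limit tangent plane. Along a subsequence
these graphs converge smoothly. Since $G_n^1$ and $G_n^2$ are disjoint and
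have the same mean curvature with respect to the upward normal, the maximum
principle shows that they have the same limit $G$. Fix $q\in\Int G-Z$, and
let $q_n^i\in G_n^i$ be the points near $q$ on the normal line of $G$ at
$q$. Note that $q_n^1\neq q_n^2$.

Let $w(X)=\prod_{z\in Z}|X-z|^{-1}$. On a surface in $\rth-Z$ with induced
metric $g$, put $\wt g=w^2g$. On the fixed ball, $w$ and the functions
$w|X-z|$, $z\in Z$, have positive lower bounds. So a path from $q_n^i$ of
bounded $\wt g$-length has bounded length and stays a definite distance
from $Z$. By hypothesis, on the $\wt g$-ball of any fixed radius about
$q_n^i$ the function $\rho$ is bounded below for $n$ large. By \eqref{rho}
and elliptic estimates, a subsequence of $(\Si_n,q_n^i)$ converges
smoothly, as pointed immersions, to a connected immersed surface
$F^i$ in $\rth-Z$ of mean curvature one that is complete for $\wt g$. The
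surfaces $F^1$ and $F^2$ are real analytic and share the germ of $G$ at
$q$. They therefore have the same universal cover $f\colon F\to\rth-Z$,
with a base point $o$ corresponding to that germ.

Let $\Omega\subset F$ be a compact simply connected domain with
$o\in\Int\Omega$. For $n$ large there are functions $u_n^i$ on $\Omega$,
tending smoothly to zero, such that $f+u_n^i\xi$ is a local diffeomorphism
into $\Si_n$ that sends $o$ to $q_n^i$. The zero set of $v_n=u_n^2-u_n^1$
is closed. It is also open, because $\Si_n$ is embedded. It does not
contain $o$, so it is empty. The function $v_n$ solves a linear elliptic
equation whose coefficients tend to those of $\Delta+|A_F|^2$. By the
Harnack inequality, a subsequence of $v_n/v_n(o)$ converges to a positive
Jacobi function on $\Int\Omega$. Exhausting $F$, we obtain $u>0$ on $F$
with
\[
\Delta u=-|A_F|^2u<0 .
\]
In particular $F$ is stable. Also $F$ is conformally neither the sphere nor
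the plane, so it is the disk.

By \eqref{log} and the Gauss equation $|A_F|^2=4-2K$, the curvature of
$\wt g$ satisfies
\[
w^2\wt K=K+\sum_{z\in Z}\Delta\log|X-z|\geq K-2=-\tfrac12|A_F|^2 .
\]
Stability now gives, for $\phi$ of compact support,
\[
\int_F\big(|\wt\nabla\phi|^2+\wt K\phi^2\big)\,d\wt A\geq
\int_F\big(|\nabla\phi|^2-|A_F|^2\phi^2\big)\,dA\geq0 .
\]
Since $\wt g$ is complete, this contradicts Theorem~\ref{fcs}.
\end{proof}

\subsection{Annuli that are confined to a ball.}

We draw two consequences from Proposition~\ref{double}. The first is used
on scales at least comparable to $1/H$, and the second on smaller scales.

\begin{proposition}\label{long}
For each $\Lambda>0$ there is $L(\Lambda)$ such that every point of a
$1$-annulus contained in a closed ball of radius $\Lambda$ has intrinsic
distance at most $L(\Lambda)$ from the boundary.
\end{proposition}

\begin{proof}
Otherwise there are $1$-annuli $\Si_n\subset\oB(\Lambda)$, each with a
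point at distance more than $4n$ from $\partial\Si_n$. On a shortest path
from that point to $\partial\Si_n$, take the points at parameters
$2,4,\dots,2n$ and apply Lemma~\ref{thick} at each of them. This gives $n$
points with $\rho\geq2\tau$, at mutual distance at least $1$ and at
distance at least $n$ from $\partial\Si_n$. Since
$\oB(\Lambda)\times\mathbb S^2$ is compact, along a subsequence we can
select two of them, $p_n^1$ and $p_n^2$, whose positions and normals have
the same limit. By Lemma~\ref{two}, applied twice, we may assume that both
$(\Si_n,p_n^i)$ pinch only at a set of at most four points. This
contradicts Proposition~\ref{double}.
\end{proof}

\begin{proposition}\label{bubble}
There are $\eta_0\in(0,\frac14)$ and $C_0$ such that if $E$ is a
$1$-annulus whose two boundary curves lie in the same component of
$E\cap\B(\eta_0)$, then $\Area(E-\B(\frac12))\leq C_0$.
\end{proposition}

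\begin{proof}
Otherwise there are $1$-annuli $E_n$ satisfying the hypothesis with $1/n$
in place of $\eta_0$, and with $\Area(E_n-\B(\frac12))\to\infty$. By
Theorem~\ref{height}, $E_n\subset\oB(3)$. Every core curve of $E_n$ meets
$\B(1/n)$, so Lemma~\ref{core} shows that the disk radius of $E_n$
satisfies
\begin{equation}\label{lin}
\rho(y)\geq|y|-1/n .
\end{equation}
By \eqref{rho}, for $n$ large the intrinsic balls of radius $\tau$ centered
in $E_n-\B(\frac12)$ have uniformly bounded curvature, and hence uniformly
bounded area. So the number of points in a maximal intrinsically
$\tau$-separated subset of $E_n-\B(\frac12)$ tends to infinity. Along a
subsequence, select two of these points, $p_n^1$ and $p_n^2$, whose
positions and normals have the same limit. By \eqref{lin},
$\rho(p_n^i)\geq2\tau$ and $(E_n,p_n^i)$ pinches only at $\{\vec0\}$. This
contradicts Proposition~\ref{double}.
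\end{proof}

\subsection{Chord arc properties for $H$-annuli.}

The use of the height estimate to keep an annulus near a segment goes back
to Meeks \cite{me17}. Proposition~\ref{long} forces the annulus to advance
along that segment at a definite rate.

\begin{proof}[Proof of Theorem~\ref{annuli}]
Scale so that $H=1$, and set
\[
s=R_0+1,\qquad D=s+2,\qquad M=2s+2L(4D)+1 .
\]
Take $C_1>s$. By \eqref{rho} and Lemma~\ref{core} there are core curves
$\alpha_x\subset B_\Si(x,s)$ and $\alpha_y\subset B_\Si(y,s)$. Let
$T=d_\Si(\alpha_x,\alpha_y)$. As $d_\Si(x,y)\leq T+2s$, we may assume that
$T\geq3M$. The two curves bound an annulus $E$, which contains a shortest
path $\sigma\colon[0,T]\to\Si$ from $\alpha_x$ to $\alpha_y$, parameterized
by arc length.

Let $m=\lfloor T/M\rfloor-1$. For $1\leq j\leq m$ put $z_j=\sigma(jM)$ and
choose a core curve $\alpha_j\subset B_\Si(z_j,s)\subset E$. These curves
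are disjoint. The curve $\alpha_j$ separates $\alpha_x$ from $\alpha_y$,
and it meets $\sigma$ only at parameters in $(jM-s,jM+s)$. Hence for $i<j$
the annulus $E_{ij}$ between $\alpha_i$ and $\alpha_j$ contains
$\sigma([iM+s,jM-s])$. By Theorem~\ref{height}, $E_{ij}$ lies within
distance $D$ of the segment $[z_i,z_j]$, and $E$ lies within distance $D$
of $[x,y]$.

The point $\sigma(jM+M/2)$ has distance at least $M/2-s>L(4D)$ from
$\partial E_{j,j+1}$. By Proposition~\ref{long},
$E_{j,j+1}\not\subset\oB(z_j,4D)$, and so $|z_{j+1}-z_j|>3D$. Since $z_j$
is within distance $D$ of $[z_1,z_{j+1}]$,
\[
|z_{j+1}-z_1|\geq|z_j-z_1|+|z_{j+1}-z_j|-2D\geq|z_j-z_1|+D .
\]
Therefore $(m-1)D\leq|z_m-z_1|\leq|x-y|+2D$, and
$T<(m+2)M\leq M(|x-y|/D+5)$. This proves the theorem.
\end{proof}

\begin{proposition}\label{weak}
There is a universal $C_2>1$ with the following property. Let $\Si$ be an
$H$-disk or an $H$-annulus, $H\geq0$, and let
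$d_\Si(x,\partial\Si)>2C_2r$. Then every path in $\Si\cap\oB(x,r)$ that
starts at $x$ stays in $B_\Si(x,C_2r)$.
\end{proposition}

\begin{proof}
Normalize so that $r=1$ and $x=\vec0$. Define the universal constants
\[
R_1=3/\delta_1,\qquad s=R_1+1,\qquad t=s+2,\qquad h_0=\eta_0/t .
\]
Let $C>\max\{2s,\,C_1(1+1/h_0)\}$. Suppose that $d_\Si(x,\partial\Si)>2C$
and that a path $\gamma\subset\Si\cap\oB(1)$ joins $x$ to a point $y$ with
$d_\Si(x,y)=C$. It suffices to bound $C$ by a universal constant.

Let $z$ be either end point of $\gamma$, so that $\gamma\subset\B(z,3)$. If
$\rho(z)>R_1$, apply Theorem~\ref{disk} to a disk containing
$\ov B_\Si(z,R_1)$ in its interior. It shows that $\gamma$ cannot leave
$B_\Si(z,R_1/2)$, which is false. Thus $\rho(x),\rho(y)\leq R_1$. In
particular $\Si$ is not a disk. Theorem~\ref{annuli} and the choice of $C$
then show that $H<h_0$.

Lemma~\ref{core} gives core curves $\alpha_x\subset B_\Si(x,s)$ and
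$\alpha_y\subset B_\Si(y,s)$ of length less than $2s$. They are disjoint
and bound an annulus $E$. Extend $\gamma$ by shortest paths to these
curves, and take a subpath $\gamma'\subset E$ that joins them. Then
$\partial E\cup\gamma'\subset\B(s+1)$.

If $H>0$, the dilated surface $HE$ satisfies the hypothesis of
Proposition~\ref{bubble}, and its boundary has length less than $4Hs<1$.
Its area outside $\B(\frac12)$ is at most $C_0$. By item~2 of
Lemma~\ref{area}, its area inside $\B(\frac12)$ is at most
$\frac12+\frac18C_0$. Hence $H^2\Area(E)\leq2C_0+2$, an inequality that
also holds when $H=0$. The same item, now with radius $t$, gives
\begin{equation}\label{upper}
\Area(E\cap\B(t))\leq4st+(C_0+1)t^2\leq(C_0+5)t^2 .
\end{equation}

For $1\leq j\leq\lfloor C/2-s\rfloor$ choose $w_j\in\gamma'$ with
$d_\Si(x,w_j)=s+2j-1$. The balls $B_\Si(w_j,1)$ are disjoint and miss
$\partial E$, so they lie in $E\cap\B(t)$. Since $H<\frac14$, each has area
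greater than $1$ by item~1 of Lemma~\ref{area}. Now \eqref{upper} gives
$\lfloor C/2-s\rfloor\leq(C_0+5)t^2$, the desired bound.
\end{proof}

\subsection{The proof of Theorem~\ref{main}.}

\begin{lemma}\label{euler}
Let $\Si$ be a compact connected orientable surface with nonempty boundary.
Let $N_1,\dots,N_m$, $m\geq1$, be disjoint smooth compact connected
subsurfaces of $\Int\Si$, none of which lies in a disk or an annulus
contained in $\Si$. Then $m\leq b(\Si)-1$.
\end{lemma}

\begin{proof}
Attach each disk component of $\Si-\bigcup_i\Int N_i$ to the surface $N_i$
that contains its boundary. The enlarged surfaces $N_i'$ have nonempty
boundary and are neither disks nor annuli, so $\chi(N_i')\leq-1$. The
remaining components have $\chi\leq0$. Thus $1-b(\Si)=\chi(\Si)\leq-m$.
\end{proof}

We prove a statement stronger than Theorem~\ref{main}, in which the
required distance to the boundary does not depend on the topology.

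\begin{theorem}\label{path}
There is a universal $C_3$ with the following property. Let $\gamma$ be a
path of Euclidean diameter at most $r$ in a compact $H$-surface $\Si$, with
$d_\Si(\gamma,\partial\Si)\geq C_3r$. Then
\[
d_\Si(x,y)\leq C_3(1+b(\Si))\,r\qquad\text{for all }x,y\in\gamma .
\]
\end{theorem}

\begin{proof}
Let $C_3=12C_2$. If $\partial\Si$ is empty, then $\Si$ is a round sphere by
Alexandrov's theorem and $d_\Si(x,y)\leq\frac\pi2|x-y|$. So assume that
$\partial\Si$ is nonempty. We may also assume that
$\gamma\not\subset B_\Si(z,C_2r)$ for every $z\in\gamma$, since otherwise
the conclusion is clear.

Let $\{z_1,\dots,z_m\}\subset\gamma$ be a maximal set with mutual intrinsic
distances at least $6C_2r$. Choose smooth compact connected surfaces
$N_i\subset B_\Si(z_i,3C_2r)$ with $\ov B_\Si(z_i,2C_2r)\subset\Int N_i$.
They are disjoint and lie in $\Int\Si$. A subpath of $\gamma$ runs in
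$N_i\cap\oB(z_i,r)$ from $z_i$ to a point at intrinsic distance $C_2r$ from
$z_i$. By Proposition~\ref{weak}, $N_i$ lies in no disk or annulus
contained in $\Si$. Lemma~\ref{euler} gives $m\leq b(\Si)-1$. The connected
set $\gamma$ is covered by the $m$ open balls $B_\Si(z_i,6C_2r)$, so any
two of its points have distance at most $12C_2rm$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\delta=1/(10C_3)$ and $r=\delta R/(1+b(\Si))$. Suppose that a path in
$\Si\cap\B(x,r)$ starts at $x$ and leaves $B_\Si(x,R/4)$, and stop it when
it first does so. It then has Euclidean diameter at most $2r$, and its
distance from $\partial\Si$ is at least $3R/4\geq2C_3r$.
Theorem~\ref{path} gives $R/4\leq2C_3(1+b(\Si))r=R/5$, which is false.
Hence $\Si(x,r)\subset\ov B_\Si(x,R/4)$.
\end{proof}

\section{Proof of Theorem~\ref{sharp}.}\label{sec3}

We stack nearly flat sheets and join them by small necks placed alternately
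near two vertical lines. This configuration is due to Bernstein \cite{be}.
He constructed it variationally, and suggested that it should also arise
from the twisted Riemann examples of L\'opez, Ritor\'e and Wei \cite{lrw}.
We use explicit Weierstrass data, which make it easy to compare the number
of necks with the distance to the boundary. Fix $k$. All limits below are
taken as a parameter $a>0$ tends to zero.

\medskip\noindent{\bf The period problem.}
For $c\in[2a,4a]$ let
\[
\mu(\theta)=|1-ae^{i\theta}|^{-3}\,|1+ce^{i\theta}|^{-1}
=1+(3a-c)\cos\theta+O(a^2).
\]
For $a$ small, the intermediate value theorem gives $c\in(2a,4a)$ with
$\int_0^{2\pi}\mu\cos\theta\,d\theta=0$. Fix this $c$. Since $\mu$ is even,
also $\int_0^{2\pi}\mu\sin\theta\,d\theta=0$. The map
\[
g(z)=\frac{az^2+c}{z^2-1}
\]
has degree two and critical values $a$ and $-c$. So $\{|g|>1\}$ consists of
two disks $D_\pm$ around the poles $\pm1$, and $g$ maps each of
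$\partial D_\pm$ bijectively onto the unit circle. The disks shrink to
$\pm1$ as $a\to0$. On $\Omega=\mathbb C-(D_+\cup D_-)$ define
\[
\varphi=(1-ag)^{-3/2}(1+cg)^{-1/2},\qquad
X(z)=\operatorname{Re}\int_0^z\big(1-g^2,\,i(1+g^2),\,2g\big)\varphi\,dz,
\]
using principal branches. Then $\varphi\to1$ uniformly on $\Omega$. A
direct computation gives
\[
(\varphi\,dz)^2=\frac{(a+c)^2\,dg^2}{4(g-a)^3(1-ag)^3(g+c)(1+cg)} .
\]
On $\partial D_\pm$ write $g=e^{i\theta}$. The denominator there equals
$4g^4\mu^{-2}$. So, up to a sign that is constant on each curve,
$\varphi\,dz=\frac i2(a+c)g^{-1}\mu\,d\theta$ and
\begin{equation}\label{neck}
dX=(a+c)\,\mu(\theta)\,(\sin\theta,-\cos\theta,0)\,d\theta .
\end{equation}
Both periods vanish. Thus $X$ is a minimal immersion of $\Omega$ with
metric $(1+|g|^2)|\varphi||dz|$. By \eqref{neck} it maps each of
$\partial D_\pm$ bijectively onto a convex curve in a horizontal plane. The
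surface meets these planes orthogonally, since $|g|=1$ on $\partial\Omega$.

\medskip\noindent{\bf Embeddedness.}
The map $\Psi=X_1-iX_2$ satisfies
$d\Psi=\varphi\,dz-\ov{g^2\varphi\,dz}$, so its Jacobian is positive in
$\Int\Omega$. As $z\to\infty$ we have $\Psi=\lambda(z-a^2\bar z)+O(1)$ with
$\lambda>0$. When $\partial D_\pm$ is traversed counterclockwise, $\theta$
decreases, and \eqref{neck} shows that $\Psi(\partial D_\pm)$ is a
positively oriented convex curve. By degree theory, a point on neither of
these two curves has $1-j$ preimages, where $j$ is the number of the curves
that enclose it. Since $\Psi$ is open on $\Int\Omega$, it is injective
there.

Let $I=[-s_a,s_a]\subset\Omega$ be the real segment joining $\partial D_-$
to $\partial D_+$, so that $s_a\to1$. On $I$ we have $\varphi>0$ and
$2a/(1-z^2)\leq-g\leq1$. Since $g$ is even, $X_3=\mp h$ on
$\partial D_\pm$, where
\[
h=2\int_0^{s_a}|g|\,\varphi\,dz .
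\]
Thus $h/a\to\infty$. By dominated convergence, $h\to0$ and each half of
$X(I)$ has length tending to $1$. On compact subsets of
$\mathbb C-\{\pm1\}$ we have $g=O(a)$, so $X_3=O(a)$ on the circle
$|z|=2k+1$. For $a$ small, the maximum principle gives $|X_3|<h$ on
$\Omega'=\Omega\cap\{|z|\leq2k+1\}$, except on $\partial D_\pm$. Hence
$S=X(\Omega')$ is an embedded pair of pants in the slab $|x_3|\leq h$. It
meets the boundary of the slab exactly in the two convex curves.

Reflect $S$ successively $k$ times upward and $k$ times downward in the
horizontal boundary planes. By Schwarz reflection, the $2k+1$ copies form a
smooth embedded minimal surface $\Si$. It has genus zero and $2k+3$
boundary curves, so $b(\Si)=2k+2$.

\medskip\noindent{\bf Distances.}
Let $x=X(0)=\vec0$. Folding the copies onto $S$ sends a path from $x$ to
$\partial\Si$ to a path in $\Omega'$ that starts at $0$. Either this path
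reaches $|z|=2k+1$, or it reaches $\partial\Omega$ and then passes between
$\partial D_+$ and $\partial D_-$ at least $k$ times. In both cases the
original path has length at least $2k+1-o(1)$. On the other hand, the
copies of $X(I)$ form a path through $x$ that reaches $\partial\Si$. It
stays within distance $1+o(1)$ of the $x_3$-axis and in the slab
$|x_3|\leq(2k+1)h$. So for $a$ small,
\begin{equation}\label{props}
d_\Si(x,\partial\Si)>2k,\quad\text{and a path in $\Si\cap\B(x,2)$ joins
$x$ to $\partial\Si$.}
\end{equation}
Taking $R=2k$ proves the theorem for $H=0$.

The properties \eqref{props} survive slight shrinking and $C^1$-small
perturbation of $\Si$. Dirichlet eigenvalues increase strictly and
continuously under shrinking, so we may assume that zero is not a Dirichlet
eigenvalue of the Jacobi operator. The implicit function theorem then gives
embedded normal graphs over $\Si$ that satisfy \eqref{props} and have any
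sufficiently small positive constant mean curvature. A dilation gives any
prescribed $H>0$. \qed

\section{Applications of Theorem~\ref{main}.}\label{sec4}

In this section $\Si$ is a complete $H$-surface without boundary. If it has
finite topology, it is exhausted by compact subsurfaces with the same first
Betti number, and Theorem~\ref{path} gives the following uniform estimate.

\begin{corollary}
If $\Si$ has finite topology, then every path $\gamma\subset\Si$ from $x$
to $y$ satisfies
$d_\Si(x,y)\leq C_3(1+b(\Si))\diam_{\rth}(\gamma)$.
\end{corollary}

Because the dependence on the topology is explicit, we can also treat
infinite topology. Fix $x_0\in\Si$, and let $\beta(R)$ be the least first
Betti number of a compact connected subsurface that contains
$\ov B_\Si(x_0,R)$ in its interior. The next result assumes nothing about
the genus, the number of ends or the injectivity radius.

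\begin{theorem}\label{growth}
Suppose that $\liminf_{R\to\infty}\beta(R)/R=0$.
\begin{enumerate}
\item Every component of the intersection of $\Si$ with a closed Euclidean
ball is compact. In particular, $\Si$ is unbounded unless it is a round
sphere.
\item If $H=0$ and $\Si$ lies in no halfspace, then $\Si$ is properly
embedded.
\end{enumerate}
\end{theorem}

\begin{proof}
Given $x\in\Si$ and $r>0$, choose $R>2d_\Si(x,x_0)$ with
$\delta R>2(1+\beta(R))r$, and a subsurface $\Si'$ realizing $\beta(R)$.
Theorem~\ref{main}, applied to $\ov B_{\Si'}(x,R/2)$, shows that
$\Si'(x,r)$ misses $\partial\Si'$. So $\Si(x,r)=\Si'(x,r)$ is compact, and
item~1 follows.

For item~2 we use the barrier argument from the proof of the strong
halfspace theorem \cite{hm}. Suppose that $\Si$ is not proper. After a
translation and a dilation, $\vec0\in\Si$ and $\Si\cap\oB(1)$ is not a
compact subset of $\Si$. Take $r_n\to\infty$ with $\partial\B(r_n)$
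transverse to $\Si$, and let $S_n$ be the component of $\Si\cap\oB(r_n)$
through $\vec0$. By item~1, $S_n$ is compact and a second compact component
$S_n'$ meets $\oB(1)$.

The closed region of $\oB(r_n)$ between $S_n$ and $S_n'$ is mean convex in
the sense of \cite{my}. In it, $\partial S_n$ bounds an embedded surface of
least area homologous to $S_n$. Some component $E_n$ of this surface meets
a segment in $\oB(1)$ that joins $S_n$ to $S_n'$. The surface $E_n$ is
two-sided and stable. By the maximum principle, it either equals $S_n$ or
has interior disjoint from $S_n$. By Schoen's estimate \cite{sc},
$|A_{E_n}|\leq C/r_n$ in $\B(r_n/2)$ for a universal $C$. So along a
subsequence the $E_n$ contain graphs over larger and larger disks that
converge to a plane $P$.

By hypothesis, some path in $\Si$ joins points on opposite sides of $P$.
For $n$ large it lies in $S_n$ and meets the interior of $E_n$, so
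$E_n=S_n$. Then $\Si$ is a plane, which is a contradiction.
\end{proof}

\begin{remark}
Complete $H$-surfaces of finite genus are conjectured to be proper
\cite{mpr9,mt15}. For $H=0$ this is known when there are countably many
ends \cite{mpr9}. We do not settle that conjecture. The examples of
\cite{be} and Theorem~\ref{sharp} show that no version of
Theorem~\ref{main} with a constant depending only on the genus is
available for that purpose.
\end{remark}

\end{document}
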